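\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\mb}[1]{\mathbb{#1}}
\newcommand{\ul}{\underline}
\newcommand{\F}{\mathbb F}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Hom}{Hom}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Reductions of the multicomponent KP hierarchy]{Reductions of the multicomponent KP hierarchy and universality of the $\mc W(\mf{gl}_N,\ul p)$ hierarchies}
\author{Claude}
\date{Autonomous unpublished manuscript}

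\begin{abstract}
In the $\ul p$-reduced KP hierarchies, and in the integrable hierarchies of the classical $\mc W$-algebras $\mc W(\mf{gl}_N,\ul p)$, a function of the KP Lax operator $L$ is a ratio of differential operators. We prove that the KP hierarchy has no reductions of any other kind. If a solution obeys a single differential equation which does not follow from the hierarchy, then $f(L)$ is a ratio of differential operators for some Laurent series $f$ of positive degree. The same holds for non-degenerate solutions of the $r$-component hierarchy. Consequently, up to a triangular change of times, every such formal solution comes from a $\ul p$-reduced multicomponent hierarchy. For $r=1$ we also express the number of independent fields of a reduction through its spectral curve. In particular, a KP solution is algebro-geometric of rank one if and only if its potential satisfies an algebraic ODE in $x$.
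\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}

Let $\ul p=(p_1,\dots,p_r)$ be a partition of $N$, and let $L_1,\dots,L_r$ be the Lax operators of the $r$-component KP hierarchy \cite{Sato81,KvdL03}. This hierarchy is a system of evolution equations in infinitely many fields. The constraint
\begin{equation}\label{eq:intro1}
\big(L_1^{p_1}+\dots+L_r^{p_r}\big)_-=0
\end{equation}
is compatible with all the flows, and leaves only finitely many of the fields independent. It defines the $\ul p$-reduced hierarchy, which for $r=1$ is the Gelfand-Dickey hierarchy \cite{DJKM82}.

Carpentier, De Sole, Kac, Valeri and van de Leur \cite{CDSKVL20} restricted the tau-functions of the $\ul p$-reduced hierarchy to the times of the components with $p_a=p_1$. They proved that the result solves the Hamiltonian hierarchy attached in \cite{DSKV16} to the classical $\mc W$-algebra $\mc W(\mf{gl}_N,\ul p)$. The Lax operator of that hierarchy is in general not differential, but it is a ratio of differential operators. In the scalar case the constraint becomes
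\begin{equation}\label{eq:intro2}
L^p=B_1^{-1}B_2\,,\qquad B_1,B_2\ \text{ differential operators}.
\end{equation}
These are the rational reductions of Krichever \cite{Kri95}, also known as the vector constrained KP hierarchies, cf. \cite{KSS91,Che92}. In the Sato Grassmannian they correspond to the subspaces $W$ which have finite codimension in $W+z^pW$, see \cite{HvdL98}.

All these works construct reductions, and leave open whether there are others. As far as we know, a complete answer has been available only for reductions to finitely many degrees of freedom: by a theorem of Mulase \cite{Mul84}, finite-dimensional KP orbits come from algebraic curves. The dispersionless limit suggests that many more reductions could exist. Its reductions to finitely many fields depend on arbitrary functions of the fields \cite{GT96}, and they admit dispersive deformations given by infinite series in a small parameter \cite{FM09}.

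We show that no such freedom exists for equations of finite order. Our first main result, Theorem \ref{thm:main}, is the following dichotomy. \emph{A solution of the KP hierarchy either satisfies no differential equations other than the consequences of the hierarchy, or it satisfies \eqref{eq:intro2} with $L^p$ replaced by a Laurent series $f(L)$ of positive degree.} No homogeneity or Hamiltonian structure is assumed, and the additional equation may depend explicitly on finitely many times. The theorem holds for any number of components under a non-degeneracy condition, which is empty for $r=1$. Degenerate solutions with finitely many fields are described in Theorem \ref{thm:degenerate}.

It follows that the construction of \cite{CDSKVL20} is universal. Up to a triangular change of times, every formal solution of every reduction of the KP hierarchy comes from a $\ul p$-reduced multicomponent hierarchy, and solves the hierarchy of $\mc W(\mf{gl}_N,\ul p)$, for some $\ul p$ (Corollary \ref{cor:universal}).

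The proof of Theorem \ref{thm:main} is carried out on the Cauchy kernel $A(y,z)$ of the solution, in three steps. First, we differentiate the additional equation twice along the flows, and find that $A(y,z)$ is a ratio of two kernels of finite rank (Proposition \ref{prop:denominator}). Next, the quadratic evolution equation for $A(y,z)$ forces its poles to form an equivalence relation, whose quotient is an algebraic curve. Finally, the Miwa shifts show that this curve does not evolve (Proposition \ref{prop:curve}). The series $f$ is a function on the curve.

Our second main result, Theorem \ref{thm:count}, concerns the case $r=1$. It states that the number of independent fields equals $n_++n_--p-1$. Here $p$ is the ramification index of the spectral parameter over the curve, and $n_\pm$ are the ranks over the curve of the spaces of eigenfunctions and adjoint eigenfunctions. As an application we strengthen Mulase's theorem: its conclusion already follows from one algebraic ODE in $x$ for the potential (Corollary \ref{cor:finitegap}). Section \ref{sec:9} contains examples.

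Several of our tools are known. The Cauchy kernel goes back at least to \cite{GO89}, and its evolution equation is a form of the Fay identity. Kernels which acquire finite rank after multiplication by a fixed function are studied in the theory of displacement structure \cite{KS95}. The passage from an equivalence relation to a subfield is Sweedler's form of the Jacobson-Bourbaki theorem \cite{Swe75}.

All fields and algebras below contain $\mb C$.

\section{The multicomponent KP hierarchy and its reductions}\label{sec:2}

Fix $r\geq1$ and a field $K$ with commuting $\mb C$-linear derivations $\partial^{(a)}_n$, where $1\leq a\leq r$ and $n\geq1$. We think of them as the derivatives with respect to the times $t^{(a)}_n$. Let $\partial=\sum_a\partial_1^{(a)}$ be the derivative with respect to $x$. Let $\mc C\subset K$ be the field of \emph{constants}, the common kernel of all the $\partial_n^{(a)}$. When $r=1$ we omit the component indices.

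A \emph{solution} of the $r$-component KP hierarchy is a pseudodifferential operator $S=1+\sum_{i\geq1}S_i\partial^{-i}$, with $S_i\in\Mat_{r\times r}K$, satisfying the Sato-Wilson equations
\begin{equation}\label{eq:sato}
\partial_n^{(a)}S=-(L_a^n)_-\,S\,,\qquad L_a=SE_{aa}\partial S^{-1}\,.
\end{equation}
We write $S(z)$ for the symbol of $S$. We call $S$ \emph{non-degenerate} if, for each pair $a\neq b$, the series $(\partial_1^{(a)})^jS(z)_{ab}$, $j\geq0$, are linearly independent over $K$.

The members of the family $\partial^k(S_i)_{ab}$, indexed by $(k,i,a,b)$, will be called \emph{jets}. By \eqref{eq:sato}, every derivative of $(S_i)_{ab}$ is a polynomial in the jets. For solutions in formal power series, the values of the jets at the origin can be chosen arbitrarily. Therefore an algebraic differential equation on $S$ fails to follow from the hierarchy exactly when it reduces to a non-zero polynomial relation between the jets.

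The \emph{number of fields} $m(S)$ is the maximal number of entries $(S_i)_{ab}$ which are differentially independent over $\mb C$ with respect to $\partial$.

For $f=(f_1,\dots,f_r)\in\mc C((z^{-1}))^r$ we set
$$
f(L)=S\Big(\sum_{a=1}^rf_a(\partial)E_{aa}\Big)S^{-1}\,.
$$
A matrix pseudodifferential operator is \emph{rational} if it equals $B_1^{-1}B_2$, where $B_1,B_2\in\Mat_{r\times r}K[\partial]$ and $B_1$ is invertible in $\Mat_{r\times r}K((\partial^{-1}))$.

Here is the first main result.

\begin{theorem}\label{thm:main}
For a non-degenerate solution $S$, the following conditions are equivalent.
\begin{enumerate}[(a)]
\item
There are jets $v_1,\dots,v_l$ with distinct indices, and $\kappa_1,\dots,\kappa_l\in K$, not all zero, such that $\sum_i\kappa_i\,\partial_n^{(a)}v_i=0$ for all but finitely many pairs $(a,n)$.
\item
The jets satisfy a non-zero polynomial relation over $\mb C$.
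\item
The number of fields $m(S)$ is finite.
\item
There are series $f_1,\dots,f_r\in\mc C((z^{-1}))$ of positive degrees such that $f(L)$ is rational.
\end{enumerate}
\end{theorem}

The proof occupies Sections \ref{sec:3}--\ref{sec:6}.

\begin{remark}
Condition (a) follows, by the chain rule, from any relation $\Phi(v_1,\dots,v_l,t)=0$ with $\Phi$ analytic and depending on finitely many times, provided that some $\partial\Phi/\partial v_i$ is non-zero on the solution. For $r=1$ the derivatives of $\log\tau$ are polynomials in the jets, see e.g. \cite{Dic03}. Hence condition (b) covers any additional Hirota equation on the tau-function.
\end{remark}

\begin{remark}
By a \emph{reduction} we mean a non-zero ideal of the polynomial ring in the jets which is stable under all the flows. If the ideal is prime, the fraction field of the quotient carries a tautological solution, which satisfies (b). So Theorem \ref{thm:main} applies to whole reductions as well as to individual solutions. Constraints of BKP or CKP type are preserved only by the odd flows, and they are not reductions in this sense.
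\end{remark}

\section{The Cauchy kernel and its evolution}\label{sec:3}

In Sections \ref{sec:3}--\ref{sec:5} the solution $S$ is allowed to be degenerate.

\subsection{The point of the Grassmannian}

Let $\F=K((z^{-1}))$, and let $H=\F^r$, viewed as an algebra with minimal idempotents $e_1,\dots,e_r$. We write $h_a\in\F$ for the components of $h\in H$. Let $H_-=z^{-1}K[[z^{-1}]]^r$.

Sending a row vector $X\in K((\partial^{-1}))^r$ to the symbol of $XS$ gives a bijection $K((\partial^{-1}))^r\to H$. Let $W$ be the image of $K[\partial]^r$. Then $H=W\oplus H_-$, and \eqref{eq:sato} shows that $W$ is stable under the operators
$$
\nabla_n^{(a)}=\partial_n^{(a)}+z^ne_a\,.
$$
Let $W^*$ be the orthogonal complement of $W$ for the form $\langle h,h'\rangle=\Res_z\sum_ah_ah'_a$. It is stable under the operators $\partial_n^{(a)}-z^ne_a$. The spaces $W$ and $W^*$ have bases of the form
$$
w_{aj}=z^je_a+\sum_{b,i}A_{ab}^{ji}z^{-i-1}e_b\,,\qquad
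w^*_{bi}=z^ie_b-\sum_{a,j}A_{ab}^{ji}z^{-j-1}e_a\,,
$$
where $i,j\geq0$ and $A_{ab}^{ji}\in K$. Note that $A_{ab}^{0i}=(S_{i+1})_{ab}$.

\subsection{Kernels}

Let $\mc H_k=K[[z_1^{-1},\dots,z_k^{-1}]][z_1,\dots,z_k]$, and let $\mc K_k$ be its fraction field. For each ordering of the variables, $\mc K_k$ embeds in the corresponding field of iterated Laurent series. Unadorned tensor products of spaces are over $K$. Identifying $\alpha\otimes\beta$ with $\alpha(y)\beta(z)$, we have
$$
\F\otimes\F\subset\mc H_2\subset\mc K_2\subset\F((y^{-1}))\,.
$$
The sign $\equiv$ will denote congruence modulo $\F\otimes\F$.

A $K$-linear operator $T$ on $H$ which vanishes on some $z^{-l}H_-$ has the \emph{kernel} $T_{ab}(y,z)=\sum_{j\in\mb Z}y^{-j-1}T(z^je_a)_b$. The operator has finite rank if and only if all $T_{ab}\equiv0$. For $g,h\in H$, the kernel of $g\circ T\circ h$ is $h_a(y)T_{ab}(y,z)g_b(z)$.

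The \emph{Cauchy kernel} is the kernel of the projection $P$ onto $W$ along $H_-$:
\begin{equation}\label{eq:A}
A_{ab}(y,z)=\frac{\delta_{ab}}{y-z}+\sum_{i,j\geq0}A_{ab}^{ji}\,y^{-j-1}z^{-i-1}\ \in\mc K_2\,.
\end{equation}
The projection onto $W^*$ along $H_-$ has kernel $-A_{ba}(z,y)$.

\begin{lemma}\label{lem:dictionary}
\begin{enumerate}[(a)]
\item
For $f\in\mc C((z^{-1}))^r$, the operator $f(L)$ is rational if and only if $(f_a(y)-f_b(z))A_{ab}\equiv0$ for all $a,b$.
\item
The solution $S$ is non-degenerate if and only if $A_{ab}\not\equiv0$ for all $a,b$.
\end{enumerate}
\end{lemma}
\begin{proof}
The congruences in (a) say that $Pf-fP$ has finite rank. Since $Pf(1-P)$ always has finite rank, this means that $\{w\in W\,|\,fw\in W\}$ has finite codimension in $W$. This subspace corresponds to the left $K[\partial]$-module of the rows $X\in K[\partial]^r$ for which $Xf(L)$ is differential. A submodule of $K[\partial]^r$ has finite codimension if and only if it contains the rows of a matrix invertible over $K((\partial^{-1}))$. This proves (a).

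For (b), we always have $A_{aa}\not\equiv0$, because of the pole at $y=z$. Let $a\neq b$. Since $\nabla_1^{(a)}w_{aj}=w_{a,j+1}+A_{aa}^{j0}w_{a0}$, the series $(w_{aj})_b$, $j\geq0$, span the same space as the series $(\partial_1^{(a)})^jS(z)_{ab}$. This space is infinite-dimensional if and only if the latter series are linearly independent.
\end{proof}

\subsection{Evolution equations}

Introduce the generating series of derivations
$$
D_c(\zeta)=\sum_{n\geq1}\zeta^{-n-1}\partial_n^{(c)}\,.
$$

\begin{lemma}\label{lem:flows}
For $w\in W$ and $w^*\in W^*$ we have
\begin{align}
\partial_n^{(c)}A_{ab}^{ji}&=-\Res_zz^n(w^*_{bi}w_{aj})_c\,,\label{eq:flow1}\\
\partial_n^{(c)}A_{ab}&\equiv(\delta_{ac}y^n-\delta_{cb}z^n)A_{ab}\,,\label{eq:flow2}\\
D_c(\zeta)w_b(z)&\equiv w_c(\zeta)A_{cb}(\zeta,z)-\frac{\delta_{cb}}{\zeta-z}w_b(z)\,,\label{eq:flow3}\\
D_c(\zeta)w^*_b(z)&\equiv A_{bc}(z,\zeta)w^*_c(\zeta)+\frac{\delta_{cb}}{\zeta-z}w^*_b(z)\,,\label{eq:flow4}
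\end{align}
and, in $\mc K_3$,
\begin{equation}\label{eq:fay}
D_c(\zeta)A_{ab}(y,z)=A_{ac}(y,\zeta)A_{cb}(\zeta,z)
-\Big(\frac{\delta_{ac}}{y-\zeta}+\frac{\delta_{cb}}{\zeta-z}+\frac{\delta_{ac}-\delta_{cb}}{\zeta}\Big)A_{ab}(y,z)\,.
\end{equation}
\end{lemma}
\begin{proof}
Let $g=z^ne_c$. Since $\partial_n^{(c)}w_{aj}\in H_-$ and $\nabla_n^{(c)}w_{aj}\in W$, we have
\begin{equation}\label{eq:basic}
\partial_n^{(c)}w_{aj}=P(gw_{aj})-gw_{aj}\,.
\end{equation}
Pairing \eqref{eq:basic} with $w^*_{bi}$ gives \eqref{eq:flow1}. Equation \eqref{eq:basic} also says that $\partial_n^{(c)}A$ is the kernel of $PgP-gP$. This operator differs from $Pg-gP$ by one of finite rank, which gives \eqref{eq:flow2}.

Next, we have $\sum_{n\in\mb Z}\zeta^{-n-1}P(z^ne_cw)_b=w_c(\zeta)A_{cb}(\zeta,z)$. We subtract the terms with $n\leq0$ and use \eqref{eq:basic}:
\begin{align*}
D_c(\zeta)(w_{aj})_b(z)={}&(w_{aj})_c(\zeta)A_{cb}(\zeta,z)
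-\delta_{cb}\Big(\frac1{\zeta-z}-\frac1\zeta\Big)(w_{aj})_b(z)\\
&-\delta_{ac}\sum_{k=0}^j\zeta^{k-1}(w_{a,j-k})_b(z)\,.
\end{align*}
Multiplying by $y^{-j-1}$ and summing over $j$, we get \eqref{eq:fay}. The same formula gives \eqref{eq:flow3} for $w=w_{aj}$. It then holds for all $w\in W$, because the derivatives of the coordinates of $w$ contribute elements of $\F\otimes\F$. Replacing $W$ by $W^*$, and each derivation by its negative, turns \eqref{eq:flow3} into \eqref{eq:flow4}.
\end{proof}

We assign to $A_{ab}^{ji}$ the weight $i+j+1$. By \eqref{eq:flow1},
\begin{equation}\label{eq:weight}
\partial A_{ab}^{ji}=A_{ab}^{j+1,i}-A_{ab}^{j,i+1}+\sum_cA_{ac}^{j0}A_{cb}^{0i}\,,
\end{equation}
so $\partial$ raises the weight by one.

\subsection{Miwa shifts}

Let $K'=K((\epsilon))$ and $\F'=K'((z^{-1}))$. We consider the inclusion $\iota:K\to K'$, and the field embeddings
$$
\sigma_c=\exp\Big(-\sum_{n\geq1}\frac{\epsilon^n}{n}\partial_n^{(c)}\Big):\ K\to K'\,.
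$$
They act on series coefficientwise. An element $\kappa\in K$ is a constant if and only if $\sigma_c\kappa=\iota\kappa$ for all $c$.

\begin{lemma}\label{lem:miwa}
Let $u=1-\epsilon ze_c$. Then $\sigma_cA_{ab}-u_a(y)u_b(z)^{-1}\iota A_{ab}\in\F'\otimes_{K'}\F'$.
\end{lemma}
\begin{proof}
On $H[[\epsilon]]$ we have $u\sigma_c=\exp(-\sum_n\epsilon^n\nabla_n^{(c)}/n)$. Hence, for $w\in W$, all the coefficients of $u\sigma_cw$ as a series in $\epsilon$ lie in $W$. Their degrees in $z$ are bounded, so $u\sigma_cw\in K'\iota W$.

Let $P_\sigma$ and $P_\iota$ be the projections of $(\F')^r$ onto $K'\sigma_cW$ and $K'\iota W$ along $H'_-=z^{-1}K'[[z^{-1}]]^r$. Then $P_\sigma-u^{-1}P_\iota u$ vanishes on $K'\sigma_cW\oplus u^{-1}H'_-$, a subspace of codimension one.
\end{proof}

\section{From a differential equation to a denominator of the Cauchy kernel}\label{sec:4}

The main objects of the proof are the ideals of denominators
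\begin{equation}\label{eq:ideal}
\mf a_{ab}=\big\{Q\in\F\otimes\F\,\big|\,QA_{ab}\equiv0\big\}\,.
\end{equation}
By \eqref{eq:flow2}, they are stable under all the derivations $\partial_n^{(c)}$.

\begin{proposition}\label{prop:denominator}
If condition (a) of Theorem \ref{thm:main} holds, then $\mf a_{ab}\neq0$ for some pair $(a,b)$ which occurs in the indices of $v_1,\dots,v_l$.
\end{proposition}
\begin{proof}
We view $\nu=\sum w^*\otimes w\in W^*\otimes W$ as the matrix with entries $\nu_{ab}(y,z)=\sum w^*_a(y)w_b(z)$. The space $W^*\otimes W$ is stable under the operators
$$
(\nabla^{(c)}\nu)_{ab}=\big(\partial_1^{(c)}-\delta_{ac}y+\delta_{cb}z\big)\nu_{ab}\,,
$$
and under their sum $\nabla=\partial+z-y$. Let $\mc N$ be the subspace of those $\nu$ for which all $\nu_{aa}(z,z)$ are Laurent polynomials. It is stable under each $\nabla^{(c)}$.

Write the coefficient of the jet $\partial^kA_{ab}^{0i}$ in condition (a) as $\kappa_{abik}$, and let
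\begin{equation}\label{eq:nu}
\nu=\sum\kappa_{abik}\nabla^k(w^*_{bi}\otimes w_{a0})\,.
\end{equation}
By \eqref{eq:flow1}, condition (a) says that $\nu\in\mc N$. The part of highest total degree of $\nabla^k(w^*_{bi}\otimes w_{a0})$ is $y^i(z-y)^kE_{ba}$, and these matrices are linearly independent. Hence $\nu_{ba}\neq0$ for a pair $(a,b)$ as in the statement.

Apply $D_b(\zeta)$ to the Laurent polynomial $\nu_{aa}(z,z)$. The result lies in $\F\otimes\F$. We can also compute it by \eqref{eq:flow3} and \eqref{eq:flow4}, in which the terms with $\delta_{ab}$ cancel. After renaming the variables, we obtain
\begin{equation}\label{eq:key}
UA_{ab}(y,z)+VA_{ba}(z,y)\equiv0\,,\qquad U=\nu_{ba}(z,y)\,,\quad V=\nu_{ab}(y,z)\,.
\end{equation}
If $V=0$, then $U$ is a non-zero element of $\mf a_{ab}$.

Suppose that $V\neq0$. Equation \eqref{eq:key} also holds for $\nabla^{(a)}\nu\in\mc N$, that is, with $U$ and $V$ replaced by
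$$
U'=\partial_1^{(a)}U+\theta U\,,\qquad V'=\partial_1^{(a)}V-\theta V\,,\qquad\theta=y-\delta_{ab}z\,.
$$
Eliminating $A_{ba}$ from the two congruences, we find that $\mf a_{ab}$ contains
$$
U'V-UV'=2\theta UV+V\partial_1^{(a)}U-U\partial_1^{(a)}V\,.
$$
The first summand has higher total degree than the other two, so this element is non-zero.
\end{proof}

\begin{corollary}\label{cor:finite}
We have $m(S)<\infty$ if and only if $\mf a_{ab}\neq0$ for all $a,b$.
\end{corollary}
\begin{proof}
Suppose that some jets are algebraically dependent, and choose a relation $\Phi=0$ of minimal degree between them. Its partial derivatives do not all vanish on $S$. Applying $\partial_n^{(c)}$ to the relation, we get condition (a) of Theorem \ref{thm:main} for these jets. If $m(S)<\infty$, this can be done with the jets of any fixed pair $(a,b)$, so all $\mf a_{ab}\neq0$.

Conversely, suppose that each $A_{ab}$ is a ratio of two elements of $\F\otimes\F$. These ratios involve finitely many series in one variable. Comparing homogeneous components, we see that the $A_{ab}^{ji}$ of weight at most $n$ are rational functions of the first $n+O(1)$ coefficients of those series. So they generate a field of transcendence degree at most $dn+O(1)$, for some $d$. If $m$ entries of $S$ are differentially independent, then by \eqref{eq:weight} this transcendence degree is at least $mn-O(1)$. Hence $m(S)\leq d$.
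\end{proof}

\section{The spectral curve}\label{sec:5}

For a field $E$ with $K\subset E\subset\F$, let $I_E$ be the kernel of the map $\F\otimes\F\to\F\otimes_E\F$. It is generated by the elements $g\otimes1-1\otimes g$ with $g\in E$, and it contains such an element only when $g\in E$. It is a radical ideal, because in characteristic zero a tensor product of reduced algebras over a field is reduced.

In this section we prove the following result.

\begin{proposition}\label{prop:curve}
Suppose that $\mf a_{aa}\neq0$. Then $\mf a_{aa}=I_R$, where $R\subset\F$ is the function field of a smooth projective curve over $K$. Let $\infty$ be the point of the curve defined by the degree in $z$, and let $\mc O\subset R$ be the algebra of functions regular away from $\infty$. Then $\mc O$ is spanned over $K$ by series with constant coefficients.
\end{proposition}

We call this curve the \emph{spectral curve} of the $a$-th component.

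\subsection{Composition of the poles}

Let $\mc B_{ab}=(\F\otimes\F)/\mf a_{ab}$. Consider the algebra homomorphisms
$$
\Delta_c:\ \F\otimes\F\to\mc B_{ac}\otimes_\F\mc B_{cb}\,,\qquad
\alpha\otimes\beta\mapsto(\alpha\otimes1)\otimes(1\otimes\beta)\,.
$$
The tensor product over $\F$ identifies the second variable of $\mc B_{ac}$ with the first variable of $\mc B_{cb}$.

\begin{lemma}\label{lem:coproduct}
Let $Q\in\mf a_{ab}$. Assume that either $Q$ is the square of an element of $\mf a_{ab}$, or $Q$ has constant coefficients. Then $\Delta_c(Q)=0$ for all $c$.
\end{lemma}
\begin{proof}
Let $\mc S\subset\mc K_3$ be the span of the products $X(y,\zeta)\beta(z)$ and $\alpha(y)X(\zeta,z)$, where $X\in\mc K_2$ and $\alpha,\beta\in\F$. Write $D=D_c(\zeta)$. The space $\mc S$ contains $D(\alpha(y)\beta(z))$, and it is stable under multiplication by $\alpha(y)\beta(z)$.

Let $\widetilde Q=QA_{ab}\in\F\otimes\F$. By \eqref{eq:fay},
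$$
Q(y,z)A_{ac}(y,\zeta)A_{cb}(\zeta,z)
=D\widetilde Q-(DQ)A_{ab}
+\Big(\frac{\delta_{ac}}{y-\zeta}+\frac{\delta_{cb}}{\zeta-z}+\frac{\delta_{ac}-\delta_{cb}}{\zeta}\Big)\widetilde Q\,.
$$
The first and third terms on the right lie in $\mc S$. So does the second: it vanishes if $Q$ has constant coefficients, and $(DQ)A_{ab}=2(DQ_0)(Q_0A_{ab})$ if $Q=Q_0^2$. Thus the left-hand side lies in $\mc S$.

Let $k=K((\zeta^{-1}))$. The fields $k((y^{-1}))$ and $k((z^{-1}))$ are linearly disjoint over $k$ inside $k((y^{-1}))((z^{-1}))$. Hence the map
$$
\mc K_2\otimes_\F\mc K_2\to\mc K_3\,,\qquad X\otimes X'\mapsto X(y,\zeta)X'(\zeta,z)\,,
$$
is injective. The quotient of its image by $\mc S$ is the tensor product over $\F$ of two copies of $\mc K_2/(\F\otimes\F)$. Multiplication by $A_{ac}\otimes A_{cb}$ embeds $\mc B_{ac}\otimes_\F\mc B_{cb}$ in this quotient, and we have shown that $\Delta_c(Q)$ goes to zero.
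\end{proof}

For the rest of this section we fix $a$ with $\mf a_{aa}\neq0$, and we drop the subscripts in $A_{aa}$, $\mf a_{aa}$, $\mc B_{aa}$ and $\Delta_a$. Since $A$ has a pole at $y=z$, we have
\begin{equation}\label{eq:counit}
Q(z,z)=0\qquad\text{for all }\ Q\in\sqrt{\mf a}\,.
\end{equation}
Define a subfield of $\F$ by
\begin{equation}\label{eq:R}
R=\big\{g\in\F\,\big|\,g\otimes1-1\otimes g\in\sqrt{\mf a}\big\}\,.
\end{equation}

\begin{lemma}\label{lem:sweedler}
We have $\sqrt{\mf a}=I_R$. In particular, $R\neq K$.
\end{lemma}
\begin{proof}
Let $\overline{\mc B}=(\F\otimes\F)/\sqrt{\mf a}$. By Lemma \ref{lem:coproduct}, the map $\Delta$ sends $\sqrt{\mf a}$ to nilpotent elements. Since $\overline{\mc B}\otimes_\F\overline{\mc B}$ is reduced, $\Delta$ induces a map $\overline{\mc B}\to\overline{\mc B}\otimes_\F\overline{\mc B}$. We now follow the argument of \cite{Swe75}.

View $\overline{\mc B}$ as a vector space over $\F\otimes1$. Suppose that $1\otimes\beta_1,\dots,1\otimes\beta_s$ are linearly independent in $\overline{\mc B}$, and that $1\otimes\beta=\sum_i\alpha_i\otimes\beta_i$ there. Applying $\Delta$ to both sides gives
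$$
\sum_i(1\otimes\alpha_i)\otimes(1\otimes\beta_i)=\sum_i(\alpha_i\otimes1)\otimes(1\otimes\beta_i)\,.
$$
Hence all the $\alpha_i$ lie in $R$, and by \eqref{eq:counit} we have $\beta=\sum_i\alpha_i\beta_i$. It follows that $\beta\mapsto1\otimes\beta$ sends an $R$-basis of $\F$ to a linearly independent family in $\overline{\mc B}$. So the surjection $\F\otimes_R\F\to\overline{\mc B}$ is injective.
\end{proof}

\begin{lemma}\label{lem:onevariable}
The field $R$ is finitely generated over $K$, of transcendence degree one.
\end{lemma}
\begin{proof}
Write $A=\widetilde Q/Q$ with $Q,\widetilde Q\in E\otimes E$, where $E\subset\F$ is a finitely generated extension of $K$. Then $\mf a$ is the ideal quotient $(Q):(\widetilde Q)$. Such quotients commute with flat extensions of rings, so $\mf a$ is generated by $\mf a\cap(E\otimes E)$. By \eqref{eq:counit} we get $\mf a\subset I_E$. Hence $R\subset E$, and $R$ is finitely generated.

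Suppose that $g_1,g_2\in R$ are algebraically independent over $K$. For some $l$, both elements $Q_i=(g_i\otimes1-1\otimes g_i)^l$ lie in $\mf a$. By flatness of $\F\otimes\F$ over $K[g_1,g_2]\otimes K[g_1,g_2]$, the element $Q_2$ is not a zero divisor modulo $Q_1$. The identity $Q_2(Q_1A)=Q_1(Q_2A)$ then shows that $Q_1$ divides $Q_1A$ in $\F\otimes\F$. Hence $A\equiv0$, a contradiction.
\end{proof}

The field $K$ is algebraically closed in $\F$. So $R$ is the function field of a smooth, projective, geometrically integral curve over $K$, and $\infty$ is a $K$-point of this curve.

\subsection{The spectral curve does not evolve}

Every finite-dimensional subspace of $\F$ has a unique \emph{echelon basis}. It consists of monic series of distinct degrees, each having zero coefficients in the degrees of the others. If the subspace is stable under a derivation $\partial_n^{(c)}$, then this derivation kills the echelon basis.

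\begin{lemma}\label{lem:constant}
The echelon basis of $\mc O_n=\{g\in\mc O\,|\,\deg g\leq n\}$ has constant coefficients.
\end{lemma}
\begin{proof}
Let $j:K\to K'$ be a field embedding. Define $\mf a^j\subset\F'\otimes_{K'}\F'$ and $R^j\subset\F'$ by \eqref{eq:ideal} and \eqref{eq:R}, with $jA$ in place of $A$.

The algebra $K'\otimes_j\F$ embeds in the field $\F'$, so $\F'\otimes_{K'}\F'$ is flat over $\F\otimes\F$. As in Lemma \ref{lem:onevariable}, it follows that $\mf a^j$ is generated by $j\mf a$. By Lemma \ref{lem:sweedler}, $R^j$ is then the compositum of $K'$ and $jR$, that is, the function field of our curve over $K'$. Riemann-Roch spaces commute with extension of scalars. Hence $j$ sends the echelon basis of $\mc O_n$ to the echelon basis of the corresponding subspace of $R^j$.

In Lemma \ref{lem:miwa} the factor $u_a(y)u_a(z)^{-1}$ is a unit of $\F'\otimes_{K'}\F'$. Therefore $\mf a^{\sigma_c}=\mf a^\iota$ and $R^{\sigma_c}=R^\iota$. We conclude that $\sigma_cg=\iota g$ for every $c$ and every element $g$ of the echelon basis.
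\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:curve}]
It remains to show that $I_R\subset\mf a$. The series $g$ with $g\otimes1-1\otimes g\in\mf a$ form a field containing $K$. By Lemma \ref{lem:constant}, it is enough to show that this field contains every $g\in\mc O$ with constant coefficients.

Let $\xi\in\mc B$ be the class of $g\otimes1-1\otimes g$, and let $l\geq1$ be minimal with $\xi^l=0$. Lemma \ref{lem:coproduct}, applied to $(g\otimes1-1\otimes g)^l$, gives $(\xi\otimes1+1\otimes\xi)^l=0$ in $\mc B\otimes_\F\mc B$. On the other hand,
$$
(\xi\otimes1+1\otimes\xi)^{2l-2}=\binom{2l-2}{l-1}\,\xi^{l-1}\otimes\xi^{l-1}\neq0\,.
$$
Hence $2l-2<l$, so $l=1$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:6}

Condition (d) implies (c) by Lemma \ref{lem:dictionary}(a) and Corollary \ref{cor:finite}. Clearly (c) implies (b). We saw in the proof of Corollary \ref{cor:finite} that (b) implies (a).

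Assume (a). By Proposition \ref{prop:denominator}, some ideal $\mf a_{ab}$ contains an element $Q\neq0$. By Lemma \ref{lem:dictionary}(b), all the algebras $\mc B_{cd}$ are non-zero. If $\mf a_{aa}$ were zero, the map
$$
\Delta_a:\ \F\otimes\F\to\mc B_{aa}\otimes_\F\mc B_{ab}=\F\otimes\mc B_{ab}
$$
would be injective. This is impossible, since $\Delta_a(Q^2)=0$. So $\mf a_{aa}\neq0$. By Proposition \ref{prop:curve}, there is $g_a\in\mc C((z^{-1}))$ of positive degree with $g_a\otimes1-1\otimes g_a\in\mf a_{aa}$.

Now let $b$ be arbitrary. By Lemma \ref{lem:coproduct},
$$
(g_a\otimes1)\otimes1=1\otimes(1\otimes g_a)\qquad\text{in }\ \mc B_{ab}\otimes_\F\mc B_{ba}\,.
$$
This is an equality of non-zero decomposable tensors over the field $\F$, so their factors are proportional. In other words, there is $g_b\in\F$ such that
\begin{equation}\label{eq:gb}
g_a\otimes1-1\otimes g_b\in\mf a_{ab}\,.
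\end{equation}
The ideal $\mf a_{ab}$ is proper, so it contains no non-zero element of $\F\otimes1$ or $1\otimes\F$. Hence $g_b\notin K$. For the same reason, differentiating \eqref{eq:gb} shows that $g_b$ has constant coefficients.

Apply $\Delta_b$ to $g_a\otimes1-1\otimes g_c\in\mf a_{ac}$. By Lemma \ref{lem:coproduct} and \eqref{eq:gb},
$$
1\otimes(g_b\otimes1-1\otimes g_c)=0\qquad\text{in }\ \mc B_{ab}\otimes_\F\mc B_{bc}\,.
$$
Thus $g_b\otimes1-1\otimes g_c\in\mf a_{bc}$ for all $b,c$. The same holds with $g=(g_1,\dots,g_r)$ replaced by any rational function of $g$ over $\mc C$. Take
$$
f=g+\sum_v(g-v)^{-1}\,,
$$
where $v$ runs over the distinct values at $z=\infty$ of those $g_b$ which have degree at most $0$. All the components of $f$ have positive degree, and $f(L)$ is rational by Lemma \ref{lem:dictionary}(a). \qed

\medskip

Without the non-degeneracy assumption, the solutions with finitely many fields are characterized as follows.

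\begin{theorem}\label{thm:degenerate}
An arbitrary solution $S$ has finitely many fields if and only if there are series $f_a\in\mc C((z^{-1}))$ of positive degrees, and non-zero polynomials $Z_{ab}\in\mc C[X,Y]$ with $Z_{aa}=X-Y$, such that
$$
Z_{ab}\big(f_a(y),f_b(z)\big)A_{ab}\equiv0\qquad\text{for all }\ a,b\,.
$$
\end{theorem}
\begin{proof}
The condition is sufficient by Corollary \ref{cor:finite}. Conversely, let $m(S)<\infty$. Then all $\mf a_{ab}\neq0$, and $\mf a_{aa}=I_{R_a}$ as in Proposition \ref{prop:curve}. Choose $f_a\in R_a$ of positive degree with constant coefficients.

Let $0\neq Q\in\mf a_{ab}$. Write $Q^2=\sum_k(\alpha_k\otimes1)Q_k$, where the $\alpha_k$ are linearly independent over $R_a$ and $0\neq Q_k\in R_a\otimes\F$. Since $\Delta_a(Q^2)$ vanishes in $\mc B_{aa}\otimes_\F\mc B_{ab}=\F\otimes_{R_a}\mc B_{ab}$, all the $Q_k$ lie in $\mf a_{ab}$. The same argument, applied to $\Delta_b(Q_1^2)$, shows that $\mf a_{ab}$ contains a non-zero element of $R_a\otimes R_b$.

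The domain $R_a\otimes R_b$ is integral over $K(f_a)\otimes K(f_b)$. Hence $\mf a_{ab}$ contains $Z(f_a(y),f_b(z))$ for some non-zero $Z\in K[X,Y]$. Choose $Z$ with as few monomials as possible, and with one coefficient equal to $1$. Since $\mf a_{ab}$ is stable under the derivations, $Z$ has constant coefficients.
\end{proof}

\section{Universality of the $\ul p$-reduced hierarchies}\label{sec:7}

Let $\mb C[[t]]$ be the ring of formal power series in all the times, and let $K$ be its fraction field, so that $\mc C=\mb C$. We call a solution \emph{formal} if all the $S_i$ have entries in $\mb C[[t]]$.

We use the following standard facts \cite{Sato81,KvdL03}. The map $S\mapsto W^0=W|_{t=0}$ is a bijection from the formal solutions to the complements of $z^{-1}\mb C[[z^{-1}]]^r$ in $\mb C((z^{-1}))^r$. The constraint \eqref{eq:intro1} holds if and only if $W^0$ is stable under $(z^{p_1},\dots,z^{p_r})$.

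Two formal solutions are called \emph{equivalent} if their spaces $W^0$ differ by substitutions $z\mapsto\gamma_az+O(1)$, $\gamma_a\neq0$, in the components. On the flows, such a substitution induces a triangular linear change of the times of each component.

\begin{corollary}\label{cor:universal}
Let $S$ be a non-degenerate formal solution which satisfies the conditions of Theorem \ref{thm:main}.
\begin{enumerate}[(a)]
\item
For some $s\geq0$ and some $\ul p=(p_1,\dots,p_r,1,\dots,1)$ with $r+s$ parts, there is a formal solution $\widetilde S$ of the $\ul p$-reduced $(r+s)$-component KP hierarchy with the following property. Its upper left $r\times r$ block, evaluated at $t^{(a)}_n=0$ for all $a>r$, is a solution equivalent to $S$.
\item
If $r=1$, one can take $p_1\geq2$. The $p_1$-th power of the Lax operator of this block is then, up to the changes of signs in \cite[Sec.7]{CDSKVL20}, the Lax operator of a solution of the Hamiltonian hierarchy of $\mc W(\mf{gl}_{p_1+s},\ul p)$.
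\end{enumerate}
\end{corollary}
\begin{proof}
Let $f$ be as in Theorem \ref{thm:main}(d). Replacing $f$ by $f^2$, we may assume that all the degrees $p_a=\deg f_a$ are at least $2$. The operator $Pf-fP$ has finite rank, and its rank does not increase when we set $t=0$. Hence $s=\dim(W^0+fW^0)/W^0$ is finite. After a substitution in each component, we may assume that $f_a=z^{p_a}$.

We now add $s$ components, a device familiar from the constrained KP hierarchies, cf. \cite{ANP99,Zhang99}. For $w\in W^0$ write $fw=Tw+\sum_{i=1}^s\rho_i(w)h_i$, where $Tw\in W^0$, the $h_i$ are fixed, and $\rho=(\rho_i):W^0\to\mb C^s$. Let
$$
\eta(w)=\sum_{k\geq0}\rho(T^kw)z^{-k-1}\,.
$$
Let $\widetilde W^0\subset\mb C((z^{-1}))^{r+s}$ be the span of the vectors $(w,\eta(w))$, for $w\in W^0$, and of the vectors $(f^kh_i,z^ke_i)$, for $k\geq0$ and $1\leq i\leq s$. This space is complementary to $z^{-1}\mb C[[z^{-1}]]^{r+s}$. It is stable under $(f,z,\dots,z)$, because
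$$
(fw,z\eta(w))=(Tw,\eta(Tw))+\sum_i\rho_i(w)(h_i,e_i)\,.
$$
So it defines a $\ul p$-reduced solution $\widetilde S$.

At $t=0$, the upper left block of the Cauchy kernel of $\widetilde S$ is the Cauchy kernel of $W^0$. The equations \eqref{eq:fay} with $a,b,c\leq r$ form a closed system, which determines this block at all times $t_n^{(c)}$ with $c\leq r$. This proves (a). Part (b) follows from (a) and \cite[Thm.7.1]{CDSKVL20}, the theorem recalled in Section \ref{sec:1}.
\end{proof}

For homogeneous polynomial reductions no change of times is needed.

\begin{corollary}\label{cor:homogeneous}
Let $\mc V$ be an algebra of differential polynomials over $\mb C$ in finitely many variables, graded so that $\partial$ has weight $1$. Let $\partial_1=\partial,\partial_2,\partial_3,\dots$ be commuting derivations of $\mc V$. Suppose that $L=\partial+\sum_{i\geq1}u_i\partial^{-i}$, with $u_i\in\mc V$ of weight $i+1$, satisfies $\partial_nL=[(L^n)_+,L]$ for all $n$. Then $L^p$ is rational for some $p\geq1$.
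\end{corollary}
\begin{proof}
Choose differentially independent power series in $x$ as initial values for the generators. Taylor expansion in the times then embeds $\mc V$ in $\mb C[[t]]$, and $L=S\partial S^{-1}$ for a formal solution $S$. The $S_i$ are obtained from the $u_i$ by successive integrations, so $m(S)<\infty$.

By Lemma \ref{lem:dictionary}(a) and Proposition \ref{prop:curve}, the series $g\in\mb C((z^{-1}))$ with $g(L)$ rational form the field $R_0=R\cap\mb C((z^{-1}))\neq\mb C$. Since $K\otimes_{\mb C}R_0$ embeds in $R$, this is the function field of a complex curve.

The condition $(Bg(L))_-=0$ is linear in $B$, so rationality can be tested over the fraction field of $\mc V$. By homogeneity, $R_0$ is therefore stable under the dilations of $z$. So are the finite-dimensional spaces of functions in $R_0$ whose only pole is at $\infty$ and has bounded order. Hence these spaces are spanned by powers of $z$.
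\end{proof}

\section{The number of fields}\label{sec:8}

In this section $r=1$, and $S$ satisfies the conditions of Theorem \ref{thm:main}. Let $R$ and $\mc O$ be as in Proposition \ref{prop:curve}. Fix $f\in\mc O$ of positive degree with constant coefficients, and set
$$
V=RW\subset\F\,,\qquad V^*=RW^*\subset\F\,,\qquad\omega(y,z)=(f(y)-f(z))A(y,z)\,.
$$
The series $\omega$ is the kernel of $Pf-fP$, an operator of finite rank with image in $V$. Likewise, $\omega(z,y)$ is the kernel of an operator with image in $V^*$. Hence $\omega\in V^*\otimes V$.

Expanding $A=\omega/(f(y)-f(z))$ in $y^{-1}$, we see that $W$ lies in a finitely generated $K[f]$-module. The same is true of $W^*$. So the numbers
$$
n_+=\dim_RV\,,\qquad n_-=\dim_RV^*
$$
are finite. Let $F$ be the closure of $R$ in $\F$, and let $p=[\F:F]$. The degrees of the non-zero elements of $R$ form the group $p\mb Z$.

The second main result is the following.

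\begin{theorem}\label{thm:count}
We have $n_\pm\geq p$, and
$$
m(S)=n_++n_--p-1\,.
$$
\end{theorem}

By Lemma \ref{lem:constant}, $F=K((\tilde z^{-p}))$ for a series $\tilde z=z+O(1)$ with constant coefficients. So $\F/F$ is a cyclic Galois extension. Its Galois group $G$ acts by substitutions $z\mapsto\varphi(z)$ with constant coefficients, and $\varphi(z)-z$ has degree $1$ for $\varphi\neq1$.

\subsection{The upper bound}

Choose $R$-bases $\alpha_1,\dots,\alpha_{n_-}$ of $V^*$ and $\beta_1,\dots,\beta_{n_+}$ of $V$, with $\beta_1=w_0$. The space $\overline W=w_0^{-1}W$ is again a complement of $H_-$. Its Cauchy kernel is
\begin{equation}\label{eq:Abar}
\overline A(y,z)=\frac{w_0(y)}{w_0(z)}A(y,z)
=\frac{\sum_{k,l}\rho_{kl}(y,z)\,\bar\alpha_k(y)\bar\beta_l(z)}{f(y)-f(z)}\,,
\end{equation}
where $\bar\alpha_k=w_0\alpha_k$, $\bar\beta_l=w_0^{-1}\beta_l$ and $\rho_{kl}\in R\otimes R$. Since $\overline A-1/(y-z)\in\mc H_2$, we have, for $\varphi,\varphi'\in G$,
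\begin{equation}\label{eq:orth}
\sum_k\bar\alpha_k(\varphi'z)\sum_l\rho_{kl}(z,z)\bar\beta_l(\varphi z)
=\delta_{\varphi\varphi'}\frac{df}{dz}(\varphi z)\,.
\end{equation}
For $\varphi'=1$ these are $p$ linear equations on the $\bar\alpha_k(z)$. The full system \eqref{eq:orth} shows that their matrix has rank $p$. So $p$ of the series $\bar\alpha_k$ are rational expressions in the other $\bar\alpha_k$, the $\bar\beta_l(\varphi z)$, the $\rho_{kl}(z,z)$ and $df/dz$.

Moreover $\bar\beta_1=1$, and by Lemma \ref{lem:constant} the coefficients of the $\rho_{kl}$ lie in a finitely generated extension of $\mc C$. By \eqref{eq:Abar}, the coefficients $\overline A^{ji}$ of weight at most $n$ therefore generate a field of transcendence degree at most $(n_++n_--p-1)n+O(1)$ over $\mc C$.

Let $\bar w_j=z^j+O(z^{-1})$ be the basis of $\overline W$, and let $\overline P$ be the projection onto $\overline W$. We have $\bar w_1=z+\partial w_0/w_0$, and $\overline W$ is stable under $\partial+\bar w_1$. Hence
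$$
\partial\bar w_j=\overline P(\bar w_1\bar w_j)-\bar w_1\bar w_j\,.
$$
So $\partial\overline A^{ji}$ is a polynomial of weight $i+j+2$ in the coefficients of $\overline A$. As in Corollary \ref{cor:finite}, at most $n_++n_--p-1$ of these coefficients are differentially independent. The $S_i$ are obtained from the coefficients of $\bar w_1$ by successive integrations. Therefore
$$
m(S)\leq n_++n_--p-1\,.
$$

\subsection{Relations between products of eigenfunctions}

For the lower bound we need all the linear relations between products of elements of $W^*$ and $W$.

\begin{lemma}\label{lem:injective}
The multiplication map $V^*\otimes_RV\to\F$ is injective.
\end{lemma}
\begin{proof}
Let $\mf k$ be its kernel. Recall that $\mc B=\F\otimes_R\F$. For $i=1,2$, let $\xi_i:V^*\to\mc B$ and $\eta_i:V\to\mc B$ be the inclusions in the $i$-th factor. For $\nu\in V^*\otimes_RV$ write $\nu_{ij}=(\xi_i\otimes\eta_j)(\nu)\in\mc B$. We must show that $\nu_{12}=0$ for all $\nu\in\mf k$.

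Up to a non-zero factor in $R$, an element $\nu\in\mf k$ has the form $\sum_ig_iw_i^*\otimes w_i$, where $w_i^*\in W^*$, $w_i\in W$, and the $g_i\in\mc O$ have constant coefficients. Apply $D(\zeta)$ to the identity $\sum_ig_iw_i^*w_i=0$, as in the derivation of \eqref{eq:key}, and multiply by $f(z)-f(\zeta)$. We get
\begin{equation}\label{eq:cobracket}
\omega_{12}\nu_{21}=\omega_{21}\nu_{12}\qquad\text{for all }\ \nu\in\mf k\,.
\end{equation}

The space $\mc E=\Hom_R(V^*,R)\otimes_R\Hom_R(V,R)$, dual to $V^*\otimes_RV$, is an associative algebra with product
$$
(\xi\otimes\eta)(\xi'\otimes\eta')=(\xi'\otimes\eta)(\omega)\ \xi\otimes\eta'\,.
$$
Let $\mf g\subset\mc E$ be the annihilator of $\mf k$. Let $x_1,\dots,x_d$ be a basis of $\mf g$, and let $h_1,\dots,h_d$ be the dual basis of $V^*V\subset\F$. The elements $\pi_i=\xi_i\otimes\eta_i$ of $\mc E\otimes_R\mc B$ are
$$
\pi_1=\sum_kx_k\otimes(h_k\otimes1)\,,\qquad\pi_2=\sum_kx_k\otimes(1\otimes h_k)\,.
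$$
Equation \eqref{eq:cobracket} says that $[\pi_1,\pi_2]$ annihilates $\mf k$. The elements $h_k\otimes h_l$ are linearly independent over $R$, so all $[x_k,x_l]$ lie in $\mf g$. Thus $\mf g$ is a Lie algebra.

We have $\pi_1^2=\omega_{11}\pi_1$ and $\pi_1\pi_2\pi_1=\omega_{12}\omega_{21}\pi_1$. Hence
$$
2\omega_{11}\pi_1\pi_2=[\pi_1,[\pi_1,\pi_2]]+\omega_{11}[\pi_1,\pi_2]+2\omega_{12}\omega_{21}\pi_1\ \in\mf g\otimes_R\mc B\,.
$$
Here $\omega_{11}=\frac{df}{dz}\otimes1$ is invertible, and $\pi_1\pi_2=\omega_{21}\,\xi_1\otimes\eta_2$. Therefore $\omega_{21}\nu_{12}=0$ for all $\nu\in\mf k$.

By symmetry, it remains to check that $\omega_{12}$ is not a zero divisor in $\mc B$. The algebra $R\otimes_{K(f)}R$ is a product of fields. So there is $e\in R\otimes R$ with $e-1\in I_R$ and $eI_R\subset(f\otimes1-1\otimes f)$. If $Q\omega\in I_R$, then $eQ\omega$ is divisible by $f\otimes1-1\otimes f$ in $\F\otimes\F$. This means that $eQ\in\mf a=I_R$, and so $Q\in I_R$.
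\end{proof}

\subsection{The lower bound}

Let $\widehat V=F\otimes_RV$, and let $\psi:\widehat V\to\F$ be the multiplication map. The operator $\nabla=\partial+z$ preserves $V$, and extends to $\widehat V$ by continuity. A subset of a finite-dimensional $F$-vector space is called \emph{bounded} if it lies in a finitely generated $K[[\tilde z^{-p}]]$-submodule.

\begin{lemma}\label{lem:splitting}
The map $\psi$ has an $F$-linear section $s:\F\to\widehat V$ which commutes with $\nabla$, and such that the set $\{s(h)-1\otimes Ph\,|\,h\in\F\}$ is bounded.
\end{lemma}
\begin{proof}
Set $s(h)=\lim_kf^{-k}\otimes P(f^kh)$. The difference of two consecutive terms is $f^{-k-1}\otimes(Pf-fP)(f^kh)$, and $Pf-fP$ has finite rank. So the limit exists, and the set in the statement is bounded. Clearly $\psi s=1$ and $sf=fs$. It follows that $s$ is continuous and $K((f^{-1}))$-linear.

Let $X$ be either $\nabla$ or the multiplication by an element of $R$. Then $PX-XP$ has finite-dimensional image. Hence $sX-Xs$ is a $K((f^{-1}))$-linear map with bounded image, and so it is zero.
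\end{proof}

Thus $\widehat V\simeq\F\oplus U$, where $U=\ker\psi$ has dimension $n_+-p$ over $F$. In particular, $n_+\geq p$. The projection of $W$ to $U$ is bounded, is $\nabla$-stable, and spans $U$ over $F$. So $U$ contains a $\nabla$-stable $K[[\tilde z^{-p}]]$-lattice. In the same way, using $\nabla=\partial-z$, we get $F\otimes_RV^*\simeq\F\oplus U^*$ and $n_-\geq p$.

We obtain a $\nabla$-stable decomposition
$$
F\otimes_R(V^*\otimes_RV)=(\F\otimes_F\F)\oplus(\F\otimes_FU)\oplus(U^*\otimes_F\F)\oplus(U^*\otimes_FU)\,.
$$
Here $\F\otimes_F\F=\bigoplus_{\varphi\in G}\F$, and $\nabla$ acts on the summand indexed by $\varphi$ as $\partial+\varphi(z)-z$.

Let $M$ be the sum of all these summands except $U^*\otimes_FU$ and the one with $\varphi=1$. It is a vector space over $\F$ of dimension
$$
d=(p-1)+(n_+-p)+(n_--p)=n_++n_--p-1\,.
$$
Use bases of the stable lattices of $U$ and $U^*$ to form a basis $\varepsilon_1,\dots,\varepsilon_d$ of $M$. In this basis $\nabla=\partial+z\Theta+O(1)$, where $\Theta$ is an invertible diagonal complex matrix.

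Let $w^*$ run over an $R$-basis of $V^*$ contained in $W^*$. By Lemma \ref{lem:splitting}, every element of $(F\otimes_RV^*)\otimes_Fs(\F)$ differs from a sum of elements $w^*\otimes w$, $w\in W$, by an element of a fixed bounded set. The same holds with the two factors interchanged. Hence, for large $n$, there are $\nu_1,\dots,\nu_d\in W^*\otimes W$ whose projections to $M$ are $z^n\varepsilon_i+O(z^{n-1})$.

Comparing leading terms, we see that these projections are linearly independent over $K[\nabla]$. By Lemma \ref{lem:injective}, the series $\nu_i(z,z)$ are linearly independent over $K[\partial]$. So the $K[\partial]$-module $W^*W\subset\F$ has rank at least $d$.

On the other hand, this module is generated by the products $w_i^*w_0$, because the elements $\nabla^k(w_i^*\otimes w_0)$ form a basis of $W^*\otimes W$. Any $m(S)+1$ of the $S_{i+1}$ are differentially dependent. As in \eqref{eq:nu}, some non-trivial $K[\partial]$-combination of the corresponding products $w_i^*w_0$ is then a Laurent polynomial, hence a torsion element. So the rank of $W^*W$ is at most $m(S)$. This gives $m(S)\geq d$ and completes the proof of Theorem \ref{thm:count}. \qed

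\subsection{Reductions with few fields}

Let $S$ be a solution of the KP hierarchy, with Lax operator $L$. We say that $S$ is \emph{algebro-geometric of rank $q$} if the following holds: the degrees of the non-zero $g\in\mc C((z^{-1}))$ for which $g(L)$ is a differential operator have greatest common divisor $q$, cf. \cite{KN80,Mul84}.

\begin{corollary}\label{cor:finitegap}
\begin{enumerate}[(a)]
\item
A solution of the KP hierarchy is algebro-geometric of rank one if and only if its potential $u=\Res_\partial L$ satisfies an algebraic ODE in $x$ with complex coefficients.
\item
If $m(S)=1$, then either $S$ is algebro-geometric of rank two, or $p=1$ and $\{n_+,n_-\}=\{1,2\}$.
\end{enumerate}
\end{corollary}
\begin{proof}
We first show that $S$ is algebro-geometric of rank $p$ whenever $n_+=n_-=p$. In this case $\psi$ is an isomorphism. So the finitely generated $\mc O$-module $\mc OW$ meets $H_-$ in a finite-dimensional space, that is, $\dim\mc OW/W<\infty$. The same holds for $W^*$. Thus
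$$
(\mc OW^*)^\perp\subset W\subset\mc OW\,,
$$
and the outer terms are $\mc O$-modules with finite-dimensional quotient. The annihilator of this quotient is a non-zero ideal of $\mc O$. It preserves $W$ and is stable under all the derivations. Taking echelon bases, we find in it series $g$ with constant coefficients of all large degrees in $p\mb Z$, and for these $g(L)$ is differential. Every series which preserves $W$ lies in $R$, so the rank is exactly $p$.

Part (b) now follows from Theorem \ref{thm:count}.

For (a), consider the elements of $K$ which satisfy an algebraic ODE in $x$ over $\mb C$. They form a field. It contains $v$ whenever it contains $\partial v$. It is stable under each $\partial_n$, as one sees by differentiating an equation of minimal degree. Suppose that it contains $u=-\partial S_1$. Then it contains all the elements $\Res_\partial L^n=-\partial_nS_1$. These generate the same differential algebra as the coefficients of $L$, so the field contains all the $S_i$. Thus $m(S)=0$, and Theorem \ref{thm:count} gives $n_+=n_-=p=1$.

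Conversely, suppose that $S$ is algebro-geometric of rank one. Then $W$ and $W^*$ are modules of rank one over a subalgebra of $R$ which contains elements of all large degrees. So $n_+=n_-=p=1$, and $m(S)=0$.
\end{proof}

\section{Examples}\label{sec:9}

\begin{example}
Let $L^N$ be a differential operator with differentially independent coefficients $u_0,\dots,u_{N-2}$, so that $m(S)=N-1$. Then $z^N\in R$, and $W$, $W^*$ are free of rank $N$ over $K[z^N]$. A function in $R$ maps a subspace of finite codimension of $W$ into $W$, so $V=K(z^N)W$, and similarly for $V^*$. Hence $n_\pm=N/[R:K(z^N)]\leq p$. Theorem \ref{thm:count} gives $n_\pm=p=N$ and $R=K(z^N)$. This is the Gelfand-Dickey hierarchy, attached to the partition $(N)$.
\end{example}

\begin{example}
Let $S=1+v\partial^{-1}$, where $v$ is a solution of the Burgers hierarchy which satisfies no algebraic ODE in $x$. Then $m(S)=1$, and $W$ is a hyperplane in $z^{-1}K[z]$. So $R=K(z)$ and $p=n_+=1$, and Theorem \ref{thm:count} gives $n_-=2$. Together with the case $N=2$ of the previous example, this shows that both alternatives in Corollary \ref{cor:finitegap}(b) occur.
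\end{example}

\begin{example}
Let $r=2$, and let $\ell$ be a linear functional on $\mb C[y,z]$. Set
$$
A_{12}^{ji}=\ell\Big(y^jz^i\exp\sum_{n\geq1}\big(t_n^{(1)}y^n-t_n^{(2)}z^n\big)\Big)\,,
$$
and let all the other $A_{ab}^{ji}$ be zero. This defines a formal solution with $S$ upper triangular. It is degenerate, and it satisfies condition (b) of Theorem \ref{thm:main}. For general $\ell$ it has infinitely many fields, so non-degeneracy cannot be dropped from that theorem.

If $\ell$ vanishes on the ideal generated by a non-zero polynomial $Z(y,z)$, then $ZA_{12}\equiv0$, and the number of fields is finite. This is how the polynomials $Z_{ab}$ of Theorem \ref{thm:degenerate} arise.
\end{example}

\end{document}
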